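\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Om}{\varOmega}
\newcommand{\Oomega}{(\varOmega,\alpha)}
\newcommand{\LO}{L^2(\varOmega,m)}
\newcommand{\Ghat}{\widehat{G}}
\newcommand{\gammahat}{\widehat{\gamma}}

\begin{document}

\title[Uniform convergence of Wiener/Wintner averages]
{A short proof of the uniform Wiener/Wintner theorem and of the intensity formula for Bragg peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For uniquely ergodic actions of $\sigma$-compact locally compact Abelian groups, Lenz showed that the Wiener/Wintner averages of a continuous function converge uniformly exactly when its projection onto the eigenspace is zero or a continuous eigenfunction. We deduce this in a few lines from the untwisted case and the projection theorem in Hilbert space.

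The same estimate then yields uniformity in the character, as well as the Bombieri/Taylor formula for the intensity of Bragg peaks.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the main theorem of \cite{Lenz} and its two principal consequences there. The statements are due to Lenz, up to small extensions, and our aim is a simpler proof. We first describe the theorem and the arguments known for it.

\smallskip

Let a $\sigma$-compact locally compact Abelian group $G$ act on a compact space $\Om$ with a unique invariant probability measure $m$. For a character $\xi$, a van Hove sequence $(B_n)$ and $f\in C(\Om)$ one forms the Wiener/Wintner averages
$$
(*)\qquad A_n f(\omega)=\frac{1}{|B_n|}\int_{B_n}\overline{(\xi,s)}\,f(\alpha_{-s}\omega)\dd s .
$$
For the trivial character their uniform convergence is the classical property of uniquely ergodic systems, see \cite{Ox}. For other characters it may fail. Robinson \cite{Rob} proved it for $G=\ZZ^d$ and $G=\RR^d$ if $\xi$ is no eigenvalue or has a continuous eigenfunction. Theorem 1 of \cite{Lenz} gives the complete answer: the averages converge uniformly if and only if the projection $Pf$ of $f$ onto the eigenspace of $\xi$ is represented by a continuous function $g$ which satisfies the eigenvalue equation everywhere.

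\smallskip

Three approaches are closest to ours. The proof in \cite{Lenz} starts from the mean ergodic theorem, fixes one long average and averages it a second time. It then splits $\Om$ into a set where the fixed average is near $g$ and a small compact remainder, and a separate lemma bounds the frequency of visits to the remainder.

Schreiber \cite[Lemma 1.5 and Theorem 1.8]{Sch} works in the wider setting of amenable semigroups of Markov operators. He shows that $f-g$ is a \emph{uniform} limit of sums of twisted coboundaries. For this he combines the Hahn/Banach theorem and the mean ergodic theorem with a description of all complex measures annihilating the coboundaries. That description rests on total variations and the Radon/Nikod\'ym theorem.

More recently, Lenz/Strungaru \cite[Section 4]{LS} proved uniform vanishing away from the eigenvalues for metrizable $\Om$. Arguing by contradiction, they extract a limit functional from the twisted averages along a sequence of points. They bound it by the $L^2$-norm, represent it by a vector and show that this vector is an eigenfunction.

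\smallskip

Our point is that it suffices to approximate by coboundaries \emph{in $L^2$}, where the approximation costs nothing. Indeed, taking absolute values in $(*)$ removes the character, so that the untwisted case gives
$$
(**)\qquad \limsup_{n\to\infty}\|A_n h\|_\infty\le\|h\|_2\qquad\mbox{for all $h\in C(\Om)$.}
$$
Subtracting coboundaries from $h$ does not change the left hand side, and it brings the right hand side arbitrarily close to $\|Ph\|_2$. For $h=f-g$ this number is zero, which proves the hard implication. No mean ergodic theorem, second averaging, exceptional set, complex measure or twisted limit functional is needed.

The ingredients have been used before. The orthogonal decomposition into fixed vectors and coboundaries comes from F.~Riesz's proof of the mean ergodic theorem, see \cite[Chapter 1]{Kre}. Twisted coboundaries appear in \cite{Sch}, and the counterpart of $(**)$ for limit functionals appears in \cite{LS}. The formula we arrive at, Lemma \ref{norm}, goes back to \cite{Rob} and is Lemma 5 of \cite{Lenz}, where it is obtained by repeating the argument with the exceptional set. What we add is the direct passage from $(**)$ to this formula.

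\smallskip

Sections \ref{Systems} and \ref{Uniform} contain the complete proof of the main theorem, including the untwisted case. Section \ref{Character} treats uniformity in $\xi$, which is Theorem 2 of \cite{Lenz}. Section \ref{Bragg} derives the results on Bragg peaks, which are Theorems 3 and 5 there. No result of \cite{Lenz} is used.

\section{Dynamical systems and averages}\label{Systems}

In this section we fix the notation and recall the untwisted case.

Throughout, $G$ is a $\sigma$-compact locally compact Abelian group with Haar measure $|\cdot|$ and dual group $\Ghat$. The value of $\xi\in\Ghat$ at $t\in G$ is written $(\xi,t)$. A sequence $(B_n)$ of relatively compact Borel sets of positive measure is a \emph{F{\o}lner sequence} if
$$
\delta_n(t):=\frac{|(t+B_n)\bigtriangleup B_n|}{|B_n|}\longrightarrow 0\qquad\mbox{for every $t\in G$.}
$$
A sequence of non-empty, open, relatively compact sets is a \emph{van Hove sequence} if $|\partial^Q B_n|/|B_n|\to0$ for every compact $Q\subset G$, where
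$$
\partial^Q B:=\big((Q+B)\setminus B^\circ\big)\cup\big((-Q+\overline{G\setminus B})\cap B\big).
$$
Such sequences exist \cite{Schl}. They are F{\o}lner sequences, since $(t+B)\bigtriangleup B\subset\partial^{\{t,-t\}}B$.

A \emph{dynamical system} $\Oomega$ is a continuous action $\alpha$ of $G$ on a compact Hausdorff space $\Om$. Measures are regular Borel measures. The system is \emph{uniquely ergodic} if it has exactly one invariant probability measure.

Let $m$ be an invariant probability measure and $\xi\in\Ghat$. The operators
$$
U_t h:=\overline{(\xi,t)}\;h\circ\alpha_{-t},\qquad t\in G,
$$
form a strongly continuous group of isometries on $C(\Om)$, and a unitary group on $\LO$. The vectors fixed by all $U_t$ make up the eigenspace of $\xi$, which may be $\{0\}$. We write $P$ for the orthogonal projection onto it. This is the projection called $E_T(\{\xi\})$ in \cite{Lenz}. The fixed space in $C(\Om)$ is
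$$
F_\xi:=\{g\in C(\Om): g(\alpha_{-t}\omega)=(\xi,t)\,g(\omega)\mbox{ for all $t\in G$, $\omega\in\Om$}\}.
$$

\begin{definition}
For a F{\o}lner sequence $(B_n)$ and $h\in C(\Om)$ put
$$
A_n h:=\frac{1}{|B_n|}\int_{B_n}U_s h\dd s,\qquad
M_n h:=\frac{1}{|B_n|}\int_{B_n}h\circ\alpha_{-s}\dd s .
$$
When the character varies we write $U_t^\xi$, $P^\xi$ and $A_n^\xi$.
\end{definition}

These averages are contractions of $C(\Om)$, and $A_n g=g$ for $g\in F_\xi$. Both $U_tA_nh$ and $A_nU_th$ are the average of $U_sh$ over $s\in t+B_n$. Hence
\begin{equation}\label{folner}
\|U_tA_nh-A_nh\|_\infty=\|A_n(U_th-h)\|_\infty\le\delta_n(t)\,\|h\|_\infty\longrightarrow0 .
\end{equation}

The next lemma and its proof are classical, compare \cite{Ox}.

\begin{lemma}\label{untwisted}
Let $\Oomega$ be uniquely ergodic with invariant probability measure $m$. Then $M_nh\to\int h\dd m$ uniformly for every $h\in C(\Om)$ and every F{\o}lner sequence.
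\end{lemma}

\begin{proof}
Otherwise there are $\varepsilon>0$, $n_k\to\infty$ and $\omega_k\in\Om$ with $|M_{n_k}h(\omega_k)-\int h\dd m|\ge\varepsilon$. The probability measures $\varphi\mapsto M_{n_k}\varphi(\omega_k)$ have a weak-$*$ cluster point, which then differs from $m$ on $h$. It is invariant by \eqref{folner} for the trivial character. This contradicts unique ergodicity.
\end{proof}

\section{The uniform Wiener/Wintner theorem}\label{Uniform}

Here is the main theorem, \cite[Theorem 1]{Lenz}.

\begin{theorem}\label{main}
Suppose that $\Oomega$ is uniquely ergodic with invariant probability measure $m$. For $\xi\in\Ghat$ and $f\in C(\Om)$ the following are equivalent:
\begin{itemize}
\item[(i)] $Pf$ has a representative $g\in F_\xi$.
\item[(ii)] $A_nf$ converges uniformly along some F{\o}lner sequence.
\end{itemize}
In this case $A_nf\to g$ uniformly along every F{\o}lner sequence.
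\end{theorem}

\textbf{Remark.} The statement covers all van Hove sequences. Neither $G$ nor $\Om$ needs to be metrizable, and $m$ need not have full support.

\medskip

Both implications will be read off from one formula.

\begin{lemma}\label{norm}
In the situation of the theorem, every $h\in C(\Om)$ satisfies
$$
\lim_{n\to\infty}\|A_nh\|_\infty=\|Ph\|_2
$$
along every F{\o}lner sequence.
\end{lemma}

\begin{proof}
Let $D$ be the space of finite sums of coboundaries $U_t\varphi-\varphi$ with $t\in G$ and $\varphi\in C(\Om)$. We have $\langle u,U_t\varphi-\varphi\rangle=\langle U_{-t}u-u,\varphi\rangle$, and $C(\Om)$ is dense in $\LO$. So $D^\perp$ is the eigenspace of $\xi$, and by the projection theorem
\begin{equation}\label{closure}
h-Ph\ \mbox{ lies in the $L^2$-closure of $D$.}
\end{equation}
For $d\in D$ we have the pointwise bound
$$
|A_nh|\le|A_nd|+M_n|h-d| .
$$
Uniformly on $\Om$, the first term tends to $0$ by \eqref{folner} and the second to $\int|h-d|\dd m$ by Lemma \ref{untwisted}. Thus
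$$
\limsup_{n\to\infty}\|A_nh\|_\infty\le\|h-d\|_2 .
$$
Letting $d\to h-Ph$ in $L^2$ gives the upper bound $\|Ph\|_2$. On the other hand, $PU_s=P$ for all $s$ implies $\|Ph\|_2=\|PA_nh\|_2\le\|A_nh\|_\infty$ for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Any $g\in F_\xi$ is fixed by $A_n$ and by $P$. So Lemma \ref{norm} for $h=f-g$ reads
\begin{equation}\label{identity}
\lim_{n\to\infty}\|A_nf-g\|_\infty=\|Pf-g\|_2 .
\end{equation}

(i)$\Longrightarrow$(ii): The right hand side of \eqref{identity} vanishes. Hence $A_nf\to g$ uniformly along every F{\o}lner sequence.

(ii)$\Longrightarrow$(i): The uniform limit $g$ is continuous, and it belongs to $F_\xi$ by \eqref{folner}. Now the left hand side of \eqref{identity} vanishes. Hence $g$ represents $Pf$.
\end{proof}

\section{Uniformity in the character and Assani's theorem}\label{Character}

The bound $|A_nh|\le M_n|h|$ holds for all characters at once, and an element of $D$ involves only finitely many values of $\xi$. The argument is therefore stable under small changes of $\xi$. This gives \cite[Theorem 2]{Lenz}.

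\begin{theorem}\label{family}
Suppose that $\Oomega$ is uniquely ergodic, $f\in C(\Om)$, and $K\subset\Ghat$ is closed. Assume that $P^\xi f$ has a representative $g_\xi\in F_\xi$ for each $\xi\in K$, and that $K\to C(\Om)$, $\xi\mapsto g_\xi$, is continuous. Then, along every F{\o}lner sequence,
$$
\lim_{n\to\infty}\,\sup_{\xi\in K}\|A_n^\xi f-g_\xi\|_\infty=0 .
$$
\end{theorem}

\textbf{Remark.} (a) The proof in \cite{Lenz} is for compact $K$, and this case needs only Step 1 below. Some condition on $K$ is necessary. If $\Om$ is a point, $G=\ZZ$, $f=1$ and $K$ consists of all non-trivial characters, then $g_\xi=0$ and the supremum equals $1$ for all $n$.

(b) The case $G=\ZZ$, $K=\Ghat$, $g_\xi=0$ is due to Assani \cite{A}. See \cite{Bae} for an approach to uniformity in the character on locally compact Abelian groups through van der Corput's inequality.

\begin{proof}[Proof of Theorem \ref{family}]
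Let $\varepsilon>0$.

\smallskip

Step 1: Let $K$ be compact and fix $\xi\in K$. By \eqref{closure} there is a finite sum $d=\sum_j(U^\xi_{t_j}\varphi_j-\varphi_j)$ with $\|f-g_\xi-d\|_2<\varepsilon$. For $\eta\in K$ we apply $A_n^\eta$ to
$$
f-g_\eta=(f-g_\xi-d)+d+(g_\xi-g_\eta).
$$
Comparing $U^\xi_{t_j}$ with $U^\eta_{t_j}$ and using \eqref{folner} for $\eta$, we find
\begin{align*}
\|A_n^\eta f-g_\eta\|_\infty
&\le\big\|M_n|f-g_\xi-d|\big\|_\infty+\sum_j\delta_n(t_j)\|\varphi_j\|_\infty\\
&\quad+\sum_j|(\eta,t_j)-(\xi,t_j)|\,\|\varphi_j\|_\infty+\|g_\xi-g_\eta\|_\infty .
\end{align*}
The first line of this bound does not depend on $\eta$ and is less than $\varepsilon$ for large $n$. The second does not depend on $n$ and is less than $\varepsilon$ for $\eta$ in a neighbourhood of $\xi$ in $K$. Finitely many such neighbourhoods cover $K$, which proves the claim.

\smallskip

Step 2: Let $K$ be closed. Choose $\sigma\in C_c(G)$ with $\sigma\ge0$ and $\int\sigma\dd t=1$ such that $\|f\circ\alpha_{-t}-f\|_\infty\le\varepsilon$ for $t$ in the support of $\sigma$. For these $t$ and all $\eta\in\Ghat$, the function $U_t^\eta f-f$ differs from $(\overline{(\eta,t)}-1)f$ by at most $\varepsilon$. So \eqref{folner} gives
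$$
|\overline{(\eta,t)}-1|\,\|A_n^\eta f\|_\infty\le\varepsilon+\delta_n(t)\|f\|_\infty .
$$
We integrate against $\sigma$ and write $\widehat\sigma(\eta)=\int\overline{(\eta,t)}\sigma(t)\dd t$ to obtain
$$
|\widehat\sigma(\eta)-1|\,\|A_n^\eta f\|_\infty\le\varepsilon+\|f\|_\infty\int\delta_n(t)\sigma(t)\dd t .
$$
The last integral tends to $0$ by dominated convergence. By the Riemann/Lebesgue lemma, $|\widehat\sigma|\le1/2$ outside a compact set $L$. Hence $\sup_{\eta\notin L}\|A_n^\eta f\|_\infty\le3\varepsilon$ for large $n$. Theorem \ref{main} then gives $\|g_\eta\|_\infty\le3\varepsilon$ for $\eta\in K\setminus L$. So $\|A_n^\eta f-g_\eta\|_\infty\le6\varepsilon$ on $K\setminus L$ for large $n$, and Step 1 applies to $K\cap L$.
\end{proof}

\section{Diffraction and the Bombieri/Taylor conjecture}\label{Bragg}

The Bombieri/Taylor conjecture \cite{BT,Hof} asks for the intensity of a Bragg peak to be the squared modulus of an averaged exponential sum. In this section we derive the version established in \cite{Lenz}, in the framework of Baake/Lenz \cite{BL}.

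Fix $C>0$ and a non-empty, open, relatively compact $V\subset G$. The complex Radon measures $\omega$ on $G$ with $|\omega|(t+V)\le C$ for all $t$ form a vaguely compact space, on which $G$ acts continuously by $(\alpha_t\omega)(\varphi)=\int\varphi(s+t)\dd\omega(s)$. Let $\Om$ be a closed invariant subset with an invariant probability measure $m$. Each $\varphi\in C_c(G)$ defines a continuous function $f_\varphi(\omega):=\int\varphi(-s)\dd\omega(s)$ on $\Om$.

The \emph{diffraction measure} $\gammahat$ is a positive measure on $\Ghat$ such that the spectral measure of $f_\varphi$ is $|\widehat\varphi|^2\gammahat$ for all $\varphi\in C_c(G)$, see \cite[Proposition 7]{BL}. This property can serve as its definition. We only need the mass at a point, that is
\begin{equation}\label{atom}
\|P^\xi f_\varphi\|_2^2=|\widehat\varphi(\xi)|^2\,\gammahat(\{\xi\}).
\end{equation}
For $\xi\in\Ghat$ and a van Hove sequence $(B_n)$ put
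$$
c_n(\omega):=\frac1{|B_n|}\int_{B_n}\overline{(\xi,s)}\dd\omega(s).
$$

\begin{theorem}\label{bt}
There is a unique $c_\xi\in\LO$ with $Pf_\varphi=\widehat\varphi(\xi)c_\xi$ for all $\varphi\in C_c(G)$. It has the following properties.

\smallskip

(a) $c_n\to c_\xi$ in $\LO$, and $\|c_\xi\|_2^2=\gammahat(\{\xi\})$.

\smallskip

(b) If $m$ is ergodic, then $|c_\xi|^2=\gammahat(\{\xi\})$ almost everywhere. If, moreover, Birkhoff's theorem holds along $(B_n)$, then $c_n\to c_\xi$ almost everywhere.

\smallskip

(c) If $\Oomega$ is uniquely ergodic, then $\|c_n\|_\infty^2\to\gammahat(\{\xi\})$, and the following are equivalent:
\begin{itemize}
\item[(i)] $c_n$ converges uniformly along some, equivalently every, van Hove sequence.
\item[(ii)] $c_\xi$ has a representative in $F_\xi$.
\item[(iii)] $c_\xi=0$ or $F_\xi\ne\{0\}$.
\end{itemize}
Under these conditions $|c_n|^2\to\gammahat(\{\xi\})$ uniformly on $\Om$.
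\end{theorem}

\textbf{Remark.} For a single translation bounded measure with an autocorrelation, the inequality $\limsup_n|c_n|^2\le\gammahat(\{\xi\})$ is proved without dynamics in \cite{LS2}.

\medskip

The link to the previous sections is a boundary estimate, which corresponds to Lemmas 6 to 8 of \cite{Lenz}.

\begin{lemma}\label{link}
For every $\varphi\in C_c(G)$ we have $\|A_nf_\varphi-\widehat\varphi(\xi)c_n\|_\infty\to0$.
\end{lemma}

\begin{proof}
As $f_\varphi(\alpha_{-t}\omega)=\int\varphi(t-s)\dd\omega(s)$, Fubini's theorem gives
$$
A_nf_\varphi(\omega)-\widehat\varphi(\xi)c_n(\omega)=\frac1{|B_n|}\int\overline{(\xi,s)}\,w_n(s)\dd\omega(s),
$$
where
$$
w_n(s):=\int\big(\chi_{B_n}(s+r)-\chi_{B_n}(s)\big)\overline{(\xi,r)}\,\varphi(r)\dd r .
$$
We have $|w_n|\le\|\varphi\|_1$. Put $Z_n:=\{w_n\ne0\}$, and let $Q$ be a symmetric compact set containing $V$ and $V+\operatorname{supp}\varphi$. If $t+V$ meets $Z_n$, then $t+Q$ meets both $B_n$ and its complement, so that $t\in\partial^QB_n$. Hence
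$$
|V|\,|\omega|(Z_n)=\int_G|\omega|\big(Z_n\cap(t+V)\big)\dd t\le C\,|\partial^QB_n| .
$$
The norm in question is thus at most $C\|\varphi\|_1|V|^{-1}|\partial^QB_n|/|B_n|$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bt}]
Choose $\psi\in C_c(G)$ with $\widehat\psi(\xi)=1$. Put $f:=f_\psi$ and $c_\xi:=Pf$, which is the only possible choice. Note that the proof of \eqref{closure} is valid for any invariant probability measure.

\smallskip

(a) As an average of the unitaries $U_s$, the operator $A_n$ is a contraction of $\LO$ which fixes the eigenspace. So \eqref{folner} and \eqref{closure} give $A_nh\to Ph$ in $L^2$ for $h\in C(\Om)$. This is Riesz's original argument. Lemma \ref{link} now shows $c_n\to c_\xi$, and then $Pf_\varphi=\widehat\varphi(\xi)c_\xi$ for all $\varphi$. The norm of $c_\xi$ is given by \eqref{atom}.

\smallskip

(b) The invariant function $|c_\xi|^2$ is almost everywhere constant, and (a) identifies the constant. Let $u$ be a bounded Borel representative of $c_\xi$, and define the averages of bounded Borel functions pointwise. By Fubini's theorem $A_nu=u$ almost everywhere. For $d\in D$, Birkhoff's theorem and \eqref{folner} give
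$$
\limsup_{n\to\infty}|A_nf-u|\le\lim_{n\to\infty}M_n|f-u-d|\le\|f-u-d\|_2
$$
almost everywhere. By \eqref{closure} the right hand side tends to $0$ along a suitable sequence in $D$. So $A_nf\to u$ almost everywhere, and Lemma \ref{link} transfers this to $c_n$.

\smallskip

(c) The first claim follows from Lemmas \ref{norm} and \ref{link} together with (a). The equivalence of (i) and (ii) follows from Theorem \ref{main} and Lemma \ref{link}. Clearly (ii) implies (iii), and $c_\xi=0$ implies (ii).

Every $v\in F_\xi$ has constant modulus by Lemma \ref{untwisted}, since $|v|=M_n|v|$. If $F_\xi\ne\{0\}$ we can therefore pick $v\in F_\xi$ with $|v|=1$. Then $A_nf=v\,M_n(\overline vf)$ converges uniformly by Lemma \ref{untwisted}, which gives (i).

Finally, under these conditions the uniform limit of $c_n$ lies in $F_\xi$ and represents $c_\xi$. Its squared modulus is therefore the constant $\|c_\xi\|_2^2=\gammahat(\{\xi\})$.
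\end{proof}

\end{document}
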